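# Mutual information in factors of i.i.d.: the optimal dependence on the number of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerencsér and Harangi proved that a factor of i.i.d. process with $m$ states on the $d$-regular tree has mutual information at most $m(k+1)^2(d-1)^{-k}$ at distance $k$. We replace $mk^2$ by $k^2H+km$, up to an absolute constant, where $H\le\log m$ is the entropy of one vertex. This is a special case of an inequality that also contains their universal entropy bound. The order $(k^2\log m+km)(d-1)^{-k}$ is optimal for $m\le(d-1)^{(1/2-\varepsilon)k}$, and for $\chi^2$-information it is optimal for all $m$. For fixed $m$ we find the exact asymptotic constant as $k\to\infty$. The main tool is a quantitative Gaussian approximation for factors of i.i.d. near the spectral edge.

## 1. Introduction

Let $d\ge3$ and $q=d-1$. Let $V$ be the vertex set of the $d$-regular tree $T_d$, with root $o$. A *factor of i.i.d.* (FIID) is a process $X=(X_v)_{v\in V}$ obtained from i.i.d. vertex labels by a measurable $\operatorname{Aut}(T_d)$-equivariant map.

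For a discrete FIID and vertices $u,v$ at distance $k\ge1$, put $p_a=\mathbb P(X_o=a)$ and $p_{ab}=\mathbb P(X_u=a,X_v=b)$. Define
$$
H(X)=\sum_a p_a\log\frac1{p_a},\qquad
I_k(X)=\sum_{a,b}p_{ab}\log\frac{p_{ab}}{p_ap_b},\qquad
\chi_k^2(X)=\sum_{a,b}\frac{(p_{ab}-p_ap_b)^2}{p_ap_b}.
$$
Logarithms are natural, and states of probability zero are omitted. For $m\ge2$, let $\mathcal I(k,m)$ and $\mathcal X(k,m)$ be the suprema of $I_k$ and $\chi^2_k$ over all FIIDs with at most $m$ states. Set
$$
K=1+\frac{d-2}{d}\,k,\qquad \phi_k=Kq^{-k/2},\qquad
\beta_k=\begin{cases}q^{-k/2}&k\text{ even},\\[2pt] \frac2d\,q^{-(k-1)/2}&k\text{ odd}.\end{cases}
$$
Note that $k/3\le K\le k+1$. The letters $c,C$ denote positive absolute constants, independent of $d$, which may change from line to line.

### Previous results

Backhausz, Szegedy and Virág [3] proved that a real FIID has correlation at most $\phi_k$ in absolute value at distance $k$. The two main theorems of Gerencsér and Harangi [7] state that every FIID with $m$ states satisfies
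$$I_k(X)\le\beta_kH(X),\tag{1}$$
$$I_k(X)\le m(k+1)^2q^{-k}.\tag{2}$$
Their proof of (2) in fact gives $I_k\le\chi_k^2\le(m-1)\phi_k^2$. They showed that $\beta_k$ is optimal in (1) when $m$ is unrestricted, and that the power of $k$ in (2) cannot be lowered, already for $m=2$.

Inequality (1) was reproved in [1] as part of a larger family of entropy inequalities. Its case $k=1$ was extended to unimodular transitive graphs in [6]. To my knowledge, (1) and the above form of (2) have remained the best upper bounds on $I_k$.

### New results

**Theorem 1.** *Every FIID with $m$ states satisfies*
$$I_k(X)\le\chi_k^2(X)\le\frac{4K^2H(X)+CKm}{(d-1)^k}.\tag{3}$$
*More generally, let $X$ be an FIID with countably many states and $H(X)<\infty$. For a finite set $\mathcal A$ of states, let $X^{\mathcal A}$ be obtained from $X$ by merging the states in $\mathcal A$ into one. Then*
$$I_k(X)\le\beta_kH(X^{\mathcal A})+\frac2{(d-1)^k}\sum_{a\in\mathcal A}\Big(4K^2p_a\log\frac1{p_a}+CK\Big).\tag{4}$$

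Inequality (3) improves (2) by a factor of order at least $\min(k,m/\log m)$. Inequality (4) strengthens both theorems of [7] at once. The choice $\mathcal A=\varnothing$ gives (1) exactly, and taking all states gives (3) up to a factor $2$.

Intermediate choices give new decay rates for infinite alphabets. Finite entropy implies $I_k=o(q^{-k/2})$. If the states are $1,2,\dots$ and $p_j=O(j^{-s})$ with $s>1$, then $I_k=O(kq^{-k+k/(2s)})$. Both claims are proved at the end of Section 3.

Both terms in (3) are necessary.

**Theorem 2.** *Let $w(k,m)=(k^2\log m+km)\,q^{-k}$.*

*(a) For all $k\ge1$ and $m\ge2$, we have $c\,w(k,m)\le\mathcal X(k,m)\le C\,w(k,m)$.*

*Let further $0<\varepsilon<1/2$ and $k\ge1/\varepsilon$.*

*(b) If $2\le m\le q^{(1/2-\varepsilon)k}$, then $c\varepsilon\,w(k,m)\le\mathcal I(k,m)\le C\,w(k,m)$.*

*(c) If $m\ge q^{(1/2+\varepsilon)k}$, then $c\varepsilon\,\beta_k\log m\le\mathcal I(k,m)\le\beta_k\log m$.*

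So the largest mutual information grows logarithmically in $m$ up to $m\approx k\log k$, then linearly, and finally logarithmically again. In the transition window $m=q^{k/2+o(k)}$ we do not determine the exact order of $\mathcal I(k,m)$. There our upper and lower bounds differ by a factor $O_d(k)$.

For fixed $m$ we identify the constant. Define
$$\kappa_m=\sup\big\|\operatorname{Cov}\big(\mathbb E[N\mid\Xi]\big)\big\|_{\rm HS}^2 .$$
The supremum is over all couplings of a standard Gaussian vector $N$, of any finite dimension, with a random variable $\Xi$ taking at most $m$ values. The norm is the Hilbert–Schmidt norm.

**Theorem 3.** *For fixed $d\ge3$ and $m\ge2$,*
$$\lim_{k\to\infty}\frac{\mathcal I(k,m)}{\phi_k^2}=\frac{\kappa_m}2,\qquad \lim_{k\to\infty}\frac{\mathcal X(k,m)}{\phi_k^2}=\kappa_m .$$
*Moreover $\kappa_2=4/\pi^2$, and $\kappa_m\sim c_*\log m$ as $m\to\infty$, where*
$$c_*=\max_{0<t<1}\frac{2t^2}{-\log(1-t)}\approx0.81 .$$

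For two states, $\chi_k^2$ is the squared correlation. Hence the largest absolute correlation of a two-valued FIID at distance $k$ is $(2/\pi+o(1))\phi_k$, compared with $\phi_k$ for real-valued FIIDs.

### Method

We use Brownian motions as labels, so that a real FIID becomes a family of continuous martingales. If the process is an approximate eigenvector at the spectral edge, then the quadratic variations form an approximately harmonic function on the tree. The spectral gap forces this function to be nearly constant. The process is therefore nearly Gaussian, with an error that is controlled even on rare events (Theorem 4).

Qualitative Gaussianity of approximate eigenvectors is a theorem of Backhausz and Szegedy [2], proved by entropy methods for all eigenvalues and a larger class of processes. See [8] for quantitative fourth-moment estimates for bulk eigenvectors of random regular graphs. Our proof does not use these results.

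Revealing the labels gradually and then applying mass transport is an idea of Csóka, Harangi and Virág [6]. Brownian labels were used to construct factors in [10]. The Gaussian examples in Section 4.1 come from [5, 7, 9]. The example in Section 4.2 is modelled on the localized approximate eigenvectors in [2].

## 2. Gaussian approximation near the spectral edge

Let $(B_x(t))_{0\le t\le1}$, $x\in V$, be independent standard Brownian motions on their canonical product space, on which $\operatorname{Aut}(T_d)$ acts. Every FIID can be realized on this space, using the labels $B_x(1)$.

A *field* is a family $Y=(Y_v)_{v\in V}$ of real random variables such that $Y_{\gamma v}\circ\gamma=Y_v$ almost surely, for every vertex $v$ and automorphism $\gamma$. Let $\mathcal L$ be the Hilbert space of centered square-integrable fields, with $\langle Y,Y'\rangle=\mathbb E\,Y_oY_o'$.

Write $(Af)(v)=\sum_{w\sim v}f(w)$ and $P=A/d$. Any two vertices are swapped by an automorphism, so $A$ is self-adjoint on $\mathcal L$. For $f$ in either $\ell^2(V)$ or $\mathcal L$, put
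$$\mathcal E(f)=4\|f\|^2-q^{-1}\|Af\|^2,\qquad \Delta(f)=\|f\|\,\mathcal E(f)^{1/2}.$$
We will see that $\mathcal E\ge0$ on both spaces.

**Theorem 4.** *Let $Y\in\mathcal L$. On an extension of the probability space there is a centered Gaussian variable $G$, possibly zero, such that $\mathbb EG^2\le\|Y\|^2$ and*
$$\mathbb E\big[|Y_o-G|\,\mathbf 1_E\big]\le C\sqrt{\Delta(Y)\,\mathbb P(E)}\qquad\text{for every event }E.$$

We start with a deterministic lemma.

**Lemma 5.** *For real $\eta\in\ell^2(V)$ we have $\mathcal E(\eta)\ge0$ and*
$$\|(1-P^2)\eta^2\|_{\ell^1}\le2\Delta(\eta),$$
*where $\eta^2$ is the pointwise square.*

*Proof.* Fix an end of the tree, so that each vertex $v$ has one parent $v^-$ and $q$ children. The operator $(S\eta)(v)=q^{-1/2}\eta(v^-)$ is an isometry of $\ell^2(V)$, and
$$q^{-1/2}A=S+S^*=S^*(S^2+1).$$
By the parallelogram law,
$$\|S^2\eta-\eta\|^2=4\|\eta\|^2-\|S^2\eta+\eta\|^2\le\mathcal E(\eta).$$
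In particular $\mathcal E(\eta)\ge0$.

On $\ell^1(V)$ define $(Uh)(v)=h(v^-)/q$ and $(Dh)(v)=\sum_{w:\,w^-=v}h(w)$. Both are contractions, $DU=1$, and $A=qU+D$. Since $U^2(\eta^2)=(S^2\eta)^2$, Cauchy–Schwarz gives
$$\|(U^2-1)\eta^2\|_{\ell^1}\le\|S^2\eta-\eta\|\,\|S^2\eta+\eta\|\le2\Delta(\eta).$$
Finally, using $DU=1$,
$$A^2-d^2=q^2(U^2-1)+q(UD-1)+(D^2-1)=\big[q^2+q(1-UD)-D^2\big](U^2-1).$$
The operator in square brackets has norm at most $q^2+2q+1=d^2$ on $\ell^1(V)$. Dividing by $d^2$ proves the lemma. ∎

Now let $Y\in\mathcal L$. By the martingale representation theorem [11, Ch. V],
$$Y_v=\sum_{x\in V}\int_0^1\eta_{x,t}(v)\,dB_x(t),$$
with predictable integrands that are unique up to $d\mathbb P\otimes dt$-null sets. The version for countably many Brownian motions follows by conditioning on finitely many of them and passing to the limit with the Itô isometry.

Let
$$Q_v=\sum_x\int_0^1\eta_{x,t}(v)^2\,dt$$
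be the total quadratic variation. Then $\mathbb EQ_v=\|Y\|^2$. By uniqueness, $\eta_{\gamma x,t}(\gamma v)\circ\gamma=\eta_{x,t}(v)$ almost everywhere for each automorphism $\gamma$. In particular $Q$ is a field.

**Lemma 6.** *The operator $A$ has norm at most $2\sqrt q$ on $\mathcal L$. If $\tau$ is a median of $Q_o$, then for every $r>0$,*
$$\mathbb E\min(|Q_o-\tau|,r)^2\le36\,r\,\Delta(Y).\tag{5}$$

*Proof.* Let $\Theta$ be any of the three maps
$$\eta\mapsto\eta^2,\qquad \eta\mapsto(A\eta)^2,\qquad \eta\mapsto|(1-P^2)\eta^2|.$$
By equivariance, $\mathbb E\int_0^1\Theta(\eta_{x,t})(v)\,dt$ depends only on the distance between $x$ and $v$. Hence
$$\mathbb E\int_0^1\sum_x\Theta(\eta_{x,t})(o)\,dt=\mathbb E\int_0^1\sum_v\Theta(\eta_{o,t})(v)\,dt .$$

The first two choices of $\Theta$ and the Itô isometry give
$$\|Y\|^2=\mathbb E\int_0^1\|\eta_{o,t}\|^2dt,\qquad \mathcal E(Y)=\mathbb E\int_0^1\mathcal E(\eta_{o,t})\,dt\ge0 .$$
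Since $Y$ was arbitrary, this proves the norm bound, which is also in [3]. The third choice, Lemma 5 and Cauchy–Schwarz give
$$\mathbb E\big|((1-P^2)Q)_o\big|\le\mathbb E\int_0^1\|(1-P^2)\eta_{o,t}^2\|_{\ell^1}\,dt\le2\Delta(Y).\tag{6}$$

We now test against a truncation, as is usual for elliptic equations with $L^1$ data. Let $W_v$ be $Q_v-\tau$ truncated to $[-r,r]$. For any integrable field $F$, swapping $o$ and $v$ shows that
$$\mathbb E\big[W_o((1-P^2)F)_o\big]=\frac12\sum_vP^2(o,v)\,\mathbb E\big[(W_o-W_v)(F_o-F_v)\big].$$
Truncation is nondecreasing and $1$-Lipschitz, so $(W_o-W_v)^2\le(W_o-W_v)(Q_o-Q_v)$. On $\mathcal L$ we have $1-P^2\ge1-4q/d^2=(1-2/d)^2\ge1/9$. Together with (6), these facts give
$$\tfrac19\operatorname{Var}W_o\le\mathbb E\big[W_o((1-P^2)W)_o\big]\le\mathbb E\big[W_o((1-P^2)Q)_o\big]\le2r\Delta(Y).$$
Zero is a median of $W_o$, and a median is within one standard deviation of the mean. Thus $\mathbb EW_o^2\le2\operatorname{Var}W_o$, which proves (5). ∎

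*Proof of Theorem 4.* Write $\Delta=\Delta(Y)$, and let $\tau\ge0$ be a median of $Q_o$. Apply the Dambis–Dubins–Schwarz theorem [11, Ch. V, §1] to the continuous martingale with terminal value $Y_o$. On an extension of the space, it gives a Brownian motion $b$ with respect to a filtration in which $Q_o$ is a stopping time, such that $Y_o=b(Q_o)$.

Fix $s>0$, and let $T=(Q_o\vee(\tau-s^2))\wedge(\tau+s^2)$. This is a bounded stopping time. By (5) with $r=s^2$,
$$\mathbb E(T-\tau)^2\le36s^2\Delta,\qquad \mathbb P(T\ne Q_o)\le36\Delta/s^2 .$$
The Burkholder–Davis–Gundy inequality, applied to the increment of $b$ from $T\wedge\tau$ to $T\vee\tau$, gives
$$\mathbb E(b(T)-b(\tau))^4\le C\,\mathbb E(T-\tau)^2\le Cs^2\Delta .$$
By Markov's inequality, $\mathbb P(|Y_o-b(\tau)|>s)\le C\Delta/s^2$ for all $s>0$. Consequently, for every event $E$,
$$\mathbb E\big[|Y_o-b(\tau)|\mathbf 1_E\big]\le\int_0^\infty\min\big(\mathbb P(E),C\Delta/s^2\big)\,ds\le C\sqrt{\Delta\,\mathbb P(E)}.\tag{7}$$

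If $\tau\le\|Y\|^2$, take $G=b(\tau)$. Otherwise take $G=\|Y\|\,b(\tau)/\sqrt\tau$. In this case, since $Q_o\ge0$, inequality (5) with $r=\tau$ gives
$$\sqrt\tau\,(\sqrt\tau-\|Y\|)\le\tau-\|Y\|^2=\mathbb E(\tau-Q_o)\le\mathbb E\min(|Q_o-\tau|,\tau)\le6\sqrt{\tau\Delta}.$$
So $\|G-b(\tau)\|_{L^2}=\sqrt\tau-\|Y\|\le6\sqrt\Delta$. The theorem follows from (7) and Cauchy–Schwarz. ∎

## 3. Proof of Theorem 1

Let $(P_kF)_v$ be the average of $F$ over the sphere of radius $k$ around $v$. We have $P_0=1$, $P_1=A/d$, and $AP_k=qP_{k+1}+P_{k-1}$ for $k\ge1$. Solving this recurrence gives $P_k=\Phi_k(A)$, where $\Phi_k$ is the polynomial with
$$\Phi_k(2\sqrt q\cos\theta)=q^{-k/2}\Big(\cos k\theta+\frac{d-2}d\cos\theta\,\frac{\sin k\theta}{\sin\theta}\Big).$$
Thus $\Phi_k(2\sqrt q)=\phi_k$. Using $|\sin k\theta|\le k|\sin\theta|$ and $|\sin\theta\cos k\theta|+|\cos\theta\sin k\theta|\le1$, we get
$$|\Phi_k(2\sqrt q\cos\theta)|\le\phi_k,\qquad |\sin\theta|\,|\Phi_k(2\sqrt q\cos\theta)|\le q^{-k/2}.\tag{8}$$

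The form $\mathcal E$ has spectral multiplier $4\sin^2\theta$. By the spectral theorem, every unit vector $F\in\mathcal L$ therefore satisfies
$$\|P_kF\|\le\phi_k,\qquad \mathcal E(P_kF)\le4q^{-k},\qquad \Delta(P_kF)\le2Kq^{-k}.\tag{9}$$

For a discrete FIID $X$ and a state $a$, define the row sum
$$r_a=\sum_b\frac{(p_{ab}-p_ap_b)^2}{p_ap_b}.$$

**Lemma 7.** *For every state $a$, we have $r_a\le q^{-k}\big(4K^2p_a\log(1/p_a)+CK\big)$.*

*Proof.* Let $F_v=f(X_v)$ have mean $0$ and variance $1$. Put $Y=P_kF$ and $E=\{X_o=a\}$. By invariance,
$$\sum_b(p_{ab}-p_ap_b)f(b)=\mathbb E[Y_o\mathbf 1_E].$$
The supremum of the left side over all such $f$ is $\sqrt{p_ar_a}$.

Let $G$ be the Gaussian variable given by Theorem 4 for $Y$. By (9), its variance is at most $\phi_k^2$. For $\lambda>0$, Jensen's inequality gives
$$\exp\big(\lambda\,\mathbb E[G\mid E]\big)\le\mathbb E[e^{\lambda G}\mid E]\le e^{\lambda^2\phi_k^2/2}/p_a .$$
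Optimizing in $\lambda$ yields $\mathbb E[G\mathbf 1_E]\le\phi_kp_a\sqrt{2\log(1/p_a)}$. By Theorem 4 and (9),
$$\mathbb E[Y_o\mathbf 1_E]\le q^{-k/2}\Big(Kp_a\sqrt{2\log(1/p_a)}+C\sqrt{Kp_a}\Big).$$
Take the supremum over $f$, square, and divide by $p_a$. ∎

Let $\psi(h)=(1+h)\log(1+h)-h$ and $h_{ab}=p_{ab}/(p_ap_b)-1$. Then
$$I_k(X)=\sum_{a,b}p_ap_b\,\psi(h_{ab}),\qquad 0\le\psi(h)\le h^2\quad(h\ge-1).\tag{10}$$
Hence $I_k\le\chi^2_k=\sum_ar_a$, and Lemma 7 gives (3).

To prove (4), split the sum in (10). Since $p_{ab}=p_{ba}$, the terms with $a\in\mathcal A$ or $b\in\mathcal A$ contribute at most $2\sum_{a\in\mathcal A}r_a$. The other terms also occur in the corresponding sum for $X^{\mathcal A}$, all of whose terms are nonnegative. They therefore contribute at most $I_k(X^{\mathcal A})\le\beta_kH(X^{\mathcal A})$.

Here we used (1), which extends to countable alphabets by merging all but the first $n$ states and letting $n\to\infty$. Lemma 7 now gives (4). ∎

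**Infinite alphabets.** For fixed finite $\mathcal A$, (4) gives $\limsup_k I_k/\beta_k\le H(X^{\mathcal A})$. The right side tends to $0$ as $\mathcal A$ exhausts the states, so $I_k=o(q^{-k/2})$.

If $p_j=O(j^{-s})$ with $s>1$, take $\mathcal A=\{1,\dots,n\}$ with $n=\lceil q^{k/(2s)}\rceil$. Then $H(X^{\mathcal A})=O(n^{1-s}\log n)$, and (4) gives $I_k=O(kq^{-k+k/(2s)})$.

## 4. Proof of Theorem 2

The upper bounds follow from (3), (1) and $H(X)\le\log m$. The lower bounds come from two constructions.

### 4.1. The term $k^2\log m$

Write $|v|$ for the distance from $v$ to $o$, and let $g_n(v)=q^{-|v|/2}\mathbf 1_{\{|v|\le n\}}$. Then $\|g_n\|^2\ge n$. The function $(A-2\sqrt q)g_n$ vanishes unless $|v|\in\{0,n,n+1\}$, and its $\ell^2$-norm is bounded in $n$.

The Gaussian FIID
$$N^{(n)}_v=\|g_n\|^{-1}\sum_{x:\ \operatorname{dist}(x,v)\le n}q^{-\operatorname{dist}(x,v)/2}B_x(1)\tag{11}$$
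therefore has variance $1$ and satisfies $\|(A-2\sqrt q)N^{(n)}\|\to0$. Its correlation at distance $k$ is $\rho_n=\langle N^{(n)},\Phi_k(A)N^{(n)}\rangle$, which tends to $\phi_k$.

The process $\operatorname{sign}N^{(n)}$ has correlation $\frac2\pi\arcsin\rho_n$. Two uniform signs with correlation $\rho$ have mutual information at least $\rho^2/2$, by Pinsker's inequality. Mutual information adds over independent copies. Taking $\lfloor\log_2m\rfloor$ copies and letting $n\to\infty$, we obtain
$$\mathcal X(k,m)\ge\mathcal I(k,m)\ge\frac2{\pi^2}\lfloor\log_2m\rfloor\,\phi_k^2\ge c\,k^2q^{-k}\log m .\tag{12}$$

### 4.2. The term $km$

Fix integers $1\le R\le k$ and $L\ge2$. At each vertex place an independent Poisson number of *sources*, with mean $\nu=1/(dq^{2k-1})$. Give the sources independent uniform colors in $\mathbb Z/L\mathbb Z$.

For $0\le i\le R$, let $V_i(v)$ be the sphere of radius $2k-i$ around $v$, so that $\nu|V_i(v)|=q^{-i}$. Let $V_*(v)=\bigcup_{i=0}^RV_i(v)$.

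Set $X_v=(i,\alpha)$ if $V_*(v)$ contains exactly one source, and this source lies in $V_i(v)$ and has color $\alpha$. Otherwise set $X_v=*$. This is an FIID with $L(R+1)+1$ states. Let $J_v\in\{0,\dots,R,*\}$ be $X_v$ with the color forgotten.

Fix $u,v$ at distance $k$. Call $(i,j)\in\{0,\dots,R\}^2$ *admissible* if $i+j\equiv k\pmod2$. There are at least $R^2/2$ admissible pairs.

For an admissible pair, a vertex of $V_i(u)\cap V_j(v)$ is reached by leaving the path $[u,v]$ at distance $(k-i+j)/2$ from $u$ and taking $\ell=(3k-i-j)/2\ge1$ steps away from the path. There are $(q-1)q^{\ell-1}$ such vertices if the branching point is interior to the path, and $q^\ell$ otherwise. So $\mu_{ij}=\nu|V_i(u)\cap V_j(v)|$ satisfies
$$\tfrac13q^{-(k+i+j)/2}\le\mu_{ij}\le q^{-(k+i+j)/2}.\tag{13}$$

Put $\Lambda=\nu|V_*(u)\cup V_*(v)|\le4$. On the event $\{J_u=i,J_v=j\}$, the two vertices see either the same source or two different sources. These two cases have respective probabilities
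$$z_{ij}=e^{-\Lambda}\mu_{ij}\qquad\text{and}\qquad y_{ij}\le e^{-\Lambda}q^{-i-j}.$$
Hence
$$p_{(i,\alpha),(j,\alpha')}=\frac{z_{ij}}L\mathbf 1_{\{\alpha=\alpha'\}}+\frac{y_{ij}}{L^2}.\tag{14}$$
The marginal $p_{(i,\alpha)}$ does not depend on $\alpha$ and is at most $q^{-i}/L$.

**The $\chi^2$-information.** Fix an admissible pair and a color $\alpha$. The entries (14) with $\alpha'=\alpha$ and $\alpha'=\alpha+1$ differ by $z_{ij}/L$, but they have the same product of marginals. Together they contribute at least $\frac12z_{ij}^2q^{i+j}\ge cq^{-k}$ to $\chi_k^2$. Summing gives
$$\chi_k^2(X)\ge cLR^2q^{-k}.\tag{15}$$

**The mutual information.** Conditionally on $(J_u,J_v)$, each of the two colors is uniform whenever it is defined. By the chain rule, $I_k(X)$ equals $I(J_u;J_v)$ plus the conditional mutual information of the colors given $(J_u,J_v)$.

Let $t_{ij}=z_{ij}/(z_{ij}+y_{ij})$. Apply (10) to the law of the two colors given $(J_u,J_v)=(i,j)$, and keep only the $L$ diagonal terms. Since $\psi(h)\ge\frac h2\log(1+h)$ for $h\ge0$, their mutual information is at least
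$$L^{-1}\psi\big((L-1)t_{ij}\big)\ge\tfrac14t_{ij}\log(1+Lt_{ij}/2).$$
If $(i,j)$ is admissible and $i+j\le k$, then $\mu_{ij}\le q^{-i-j}$ by (13). It follows that $t_{ij}\ge\frac16q^{(i+j-k)/2}$. Using $\log(1+x/12)\ge\frac1{12}\log(1+x)$ for $x\ge0$, we conclude that
$$I_k(X)\ge c\sum_{\substack{(i,j)\text{ admissible}\\ i+j\le k}}q^{-(k+i+j)/2}\log\big(1+Lq^{(i+j-k)/2}\big).\tag{16}$$

### 4.3. Choice of parameters

If $m\le2k+2$, then $km\le Ck^2\log m$, and (12) proves (a) and (b).

Otherwise, for any $1\le R\le k$, take $L=\lfloor(m-1)/(R+1)\rfloor\ge2$. The process of Section 4.2 then has at most $m$ states, and $LR^2\ge mR/8$.

For (a), take $R=k$. Then (15) gives $\mathcal X(k,m)\ge ckmq^{-k}$. Together with (12), this proves (a).

For (b), take $R=\lfloor\varepsilon k\rfloor\ge\varepsilon k/2$. Every admissible pair satisfies $i+j\le k$ and $Lq^{(i+j-k)/2}\le mq^{R-k/2}\le1$. So each summand in (16) is at least $Lq^{-k}/2$, and $\mathcal I(k,m)\ge c\varepsilon kmq^{-k}$. Together with (12), this proves (b).

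For (c), first let $m\ge5$ be arbitrary, and take $R=1$ and $L=\lfloor(m-1)/2\rfloor\ge m/4$. Keep whichever of $(0,0)$ and $(0,1)$ is admissible in (16). Since $q^{-\lceil k/2\rceil}\ge\beta_k/2$, we obtain
$$\mathcal I(k,m)\ge c\,\beta_k\log(1+mq^{-k/2}).\tag{17}$$
Under the hypotheses of (c), we have $m\ge5$ and
$$\log(mq^{-k/2})\ge\frac{2\varepsilon}{1+2\varepsilon}\log m\ge\varepsilon\log m .$$
This proves (c). ∎

For every $m$, the larger of the lower bounds (12) and (17) is within a factor $O_d(k)$ of $\min(w(k,m),\beta_k\log m)$. This is the claim about the transition window made after Theorem 2.

## 5. Proof of Theorem 3

For a coupling $(N,\Xi)$ as in the definition of $\kappa_m$, put $p_a=\mathbb P(\Xi=a)$ and $z_a=\mathbb E[N\mathbf 1_{\{\Xi=a\}}]$. The covariance of $\mathbb E[N\mid\Xi]$ is $\sum_az_az_a^{\mathsf T}/p_a$. Hence
$$\kappa_m=\sup\sum_{a,b}\frac{\langle z_a,z_b\rangle^2}{p_ap_b}.\tag{18}$$

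### Lower bound

Fix such a coupling, and let $f_a(y)=\mathbb P(\Xi=a\mid N=y)$. Form a vector-valued FIID $(N_v)$ from independent copies of (11), with $n=n(k)$ so large that the correlation at distance $k$ is $\rho=(1+o(1))\phi_k$. Using an additional independent label at $v$, set $X_v=a$ with probability $f_a(N_v)$.

The Hermite expansion (Mehler's formula) gives
$$p_{ab}=\mathbb Ef_a(N_u)f_b(N_v)=p_ap_b+\rho\langle z_a,z_b\rangle+O(\rho^2).$$
Since $\psi(h)\sim h^2/2$ as $h\to0$, both $\chi_k^2/\phi_k^2$ and $2I_k/\phi_k^2$ converge to the sum in (18). Taking the supremum over couplings proves the lower bounds.

### Upper bound

For each $k$, let $X^{(k)}$ be an FIID with states in $\{1,\dots,m\}$. It suffices to show that every subsequence has a further subsequence along which both $\chi_k^2(X^{(k)})/\phi_k^2$ and $2I_k(X^{(k)})/\phi_k^2$ have upper limit at most $\kappa_m$.

Define fields $F^a_v=\mathbf 1_{\{X^{(k)}_v=a\}}-p_a^{(k)}$. Let $\Pi$ be the spectral projection of $A$ on $\mathcal L$ onto
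$$\{2\sqrt q\cos\theta:\ |\sin\theta|\le k^{-1/2}\},$$
and put $Y^a=\Pi F^a$. Define symmetric $m\times m$ matrices
$$(\Sigma_k)_{ab}=\langle Y^a,Y^b\rangle=\mathbb E\big[Y^a_o\mathbf 1_{\{X^{(k)}_o=b\}}\big],\qquad
(M_k)_{ab}=\frac{\langle F^a,P_kF^b\rangle}{\phi_k}=\frac{p^{(k)}_{ab}-p^{(k)}_ap^{(k)}_b}{\phi_k}.$$
Their entries are bounded by $1$ in absolute value. For $x\in\mathbb R^m$ we have $\|x\cdot F\|\le|x|$. So (8) and the definition of $\Pi$ give
$$|x^{\mathsf T}M_kx|\le x^{\mathsf T}\Sigma_kx+\frac{\sqrt k}K|x|^2,\qquad \Delta(x\cdot Y)\le\frac2{\sqrt k}|x|^2.\tag{19}$$

The vectors $Y_o$ are bounded in $L^2$. We may therefore pass to a subsequence along which $p^{(k)}\to p$, $\Sigma_k\to\Sigma$, $M_k\to M$, and $(Y_o,X_o^{(k)})$ converges in law to a pair $(G,\Xi)$. In the positive semidefinite order, (19) gives $-\Sigma\preceq M\preceq\Sigma$.

By Theorem 4 and (19), $x\cdot Y_o$ is within $o(1)$ in $L^1$ of a centered Gaussian variable with variance at most $x^{\mathsf T}\Sigma_kx$. This holds for every $x$. Hence $G$ is a centered Gaussian vector, with covariance $\Gamma\preceq\Sigma$.

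Write $G=\Gamma^{1/2}N$ with $N$ standard Gaussian, extending the space if $\Gamma$ is singular. Let $Z$ be the matrix with columns $z_b=\mathbb E[N\mathbf 1_{\{\Xi=b\}}]$. By uniform integrability, $\Sigma_{ab}=\mathbb E[G^a\mathbf 1_{\{\Xi=b\}}]$, that is, $\Sigma=\Gamma^{1/2}Z$. Consequently
$$x^{\mathsf T}\Sigma x\le|\Gamma^{1/2}x|\,|Zx|\le(x^{\mathsf T}\Sigma x)^{1/2}|Zx| .$$
Thus $\Sigma\preceq Z^{\mathsf T}Z$, and so $-Z^{\mathsf T}Z\preceq M\preceq Z^{\mathsf T}Z$.

If symmetric matrices satisfy $-H_1\preceq H_2\preceq H_1$, then
$$\|H_1\|_{\rm HS}^2-\|H_2\|_{\rm HS}^2=\operatorname{tr}\big[(H_1-H_2)(H_1+H_2)\big]\ge0 .$$
Restrict to the states with $p_a>0$ and multiply on both sides by $\operatorname{diag}(p_a^{-1/2})$. This gives
$$\sum_{p_a,p_b>0}\frac{M_{ab}^2}{p_ap_b}\le\sum_{p_a,p_b>0}\frac{\langle z_a,z_b\rangle^2}{p_ap_b}\le\kappa_m.\tag{20}$$

If $p_a=0$, then Lemma 7 gives $r_a=o(\phi_k^2)$. So the rows and columns of such states contribute $o(\phi_k^2)$ to $\chi_k^2$, and by (10) also to $I_k$. For all other pairs, $h_{ab}\to0$ and $\psi(h_{ab})=(\frac12+o(1))h_{ab}^2$. Therefore both $\chi_k^2/\phi_k^2$ and $2I_k/\phi_k^2$ converge to the left side of (20). This proves the two limits.

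### The value of $\kappa_2$

Let $p_1=p$. Since $z_2=-z_1$, the sum in (18) equals $|z_1|^4/(p(1-p))^2$.

Let $g,g'$ be independent standard normal variables, and choose $s$ with $\mathbb P(g>s)=p$. Among events of probability $p$, the integral of a standard normal variable is largest on its upper tail. Projecting $N$ onto the direction of $z_1$ thus gives $|z_1|\le e^{-s^2/2}/\sqrt{2\pi}$. Also,
$$(1-2p)^2=\mathbb P(|g|\le|s|,\ |g'|\le|s|)\le\mathbb P(g^2+g'^2\le2s^2)=1-e^{-s^2}.$$
So $e^{-s^2}\le4p(1-p)$, and $|z_1|^2\le\frac2\pi p(1-p)$. Equality holds when $\Xi$ is the sign of a coordinate of $N$. Hence $\kappa_2=4/\pi^2$.

### Large $m$

Let $N$ have dimension $n$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\operatorname{Cov}(\mathbb E[N\mid\Xi])$. The covariance of $N-\mathbb E[N\mid\Xi]$ has eigenvalues $1-\lambda_i$. Gaussians maximize differential entropy for a given covariance, so
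$$\log m\ge I(N;\Xi)\ge-\frac12\sum_i\log(1-\lambda_i)\ge\frac1{c_*}\sum_i\lambda_i^2 .$$
Thus $\kappa_m\le c_*\log m$.

Conversely, fix $t\in(0,1)$ and $r>-\frac12\log(1-t)$, and let $n=\lfloor(\log m)/r\rfloor$. By the Gaussian rate–distortion theorem [4, Ch. 10], for all large $m$ there is a function $\Xi$ of $N\in\mathbb R^n$ with at most $e^{nr}\le m$ values such that
$$\mathbb E\big|N-\mathbb E[N\mid\Xi]\big|^2\le(1-t)n .$$
Then $\sum_i\lambda_i\ge tn$, so $\sum_i\lambda_i^2\ge t^2n$. Hence $\liminf_m\kappa_m/\log m\ge t^2/r$. Optimizing in $r$ and $t$ gives $\kappa_m\sim c_*\log m$. ∎
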